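\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,cite,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{oq}{Open question}

\begin{document}

\title[The third term for Robin eigenvalues]{The third term in the mean curvature asymptotics of Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q^\Omega_\alpha$ be the Laplacian in a bounded domain $\Omega\subset\RR^\nu$ with the boundary condition $\partial u/\partial n=\alpha u$. We study, as $\alpha\to+\infty$, the remainder in
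\[
E_j(Q^\Omega_\alpha)=-\alpha^2-(\nu-1)H_\mx\,\alpha+R_j(\alpha)
\]
for all Lipschitz domains whose distributional mean curvature has a finite supremum $H_\mx$. Up to a bounded term, $R_j$ is comparable to the $j$th eigenvalue of a Schr\"odinger operator on the boundary whose potential is a measure. The comparison constants can be taken close to one for $C^1$ domains, but not for all Lipschitz domains. The remainder always has a limit in $(-\infty,+\infty]$, which we identify. If $\Omega$ is in addition subanalytic, then $R_j(\alpha)=c_j\alpha^r+o(\alpha^r)$ with an explicit rational $r\in[0,1)$. In particular, three-term asymptotics hold for every real analytic domain in every dimension, with no assumption on the maxima of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\RR^\nu$, $\nu\ge2$, with boundary $S$ and outer unit normal $n$. For $\alpha>0$, let $Q^\Omega_\alpha$ be the Laplacian in $L^2(\Omega)$ subject to $\partial u/\partial n=\alpha u$ on $S$, that is, the operator generated by the closed form
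\[
q^\Omega_\alpha(u)=\int_\Omega|\nabla u|^2\dd x-\alpha\int_Su^2\dd S,\qquad u\in H^1(\Omega).
\]
All functions are real-valued, $d:=\nu-1$, and $E_j(\cdot)$ is the $j$th min-max value of an operator or of a form. We are interested in the behavior of $E_j(Q^\Omega_\alpha)$, as $\alpha\to+\infty$, beyond the first two terms.

For $C^1$ domains the leading term is $-\alpha^2$, see \cite{LZ,DK}. Corners may change its coefficient \cite{LP}, and for a general Lipschitz domain $E_1(Q^\Omega_\alpha)/\alpha^2$ need not converge \cite{DP}. Let $H$ be the mean curvature of $S$, let $K:=(\nu-1)H$, and define $R_j$ by
\begin{equation}\label{eq-R}
E_j(Q^\Omega_\alpha)=-\alpha^2-K_\mx\,\alpha+R_j(\alpha).
\end{equation}
Extending the planar results of \cite{P13,EMP}, Pankrashkin and Popoff \cite[Theorem~1]{PP15} proved that $R_j=\cO(\alpha^{2/3})$ for $C^3$ domains and $R_j=\cO(\alpha^{1/2})$ for $C^4$ domains. In \cite{PP16} they showed that $R_j$ differs from $E_j\big(-\Delta_S+\alpha(K_\mx-K)\big)$ by $\cO(1)$ for $C^3$ domains and by $\cO(\log\alpha)$ for $C^2$ domains. Kova\v r\'\i k and Pankrashkin \cite{KP} obtained $R_1=o(\alpha)$ for $C^{1,1}$ domains. A third term of power type has been found under additional geometric assumptions, such as a non-degenerate maximum of $K$ \cite{HK,PP16}, a maximum of finite order in the plane \cite{PP16}, or a polygonal shape \cite{P15,KOP}. Our aim is to determine the size of $R_j$ without any smoothness, and to obtain a third term without any non-degeneracy.

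Some definitions are needed. A \emph{chart} consists of Cartesian coordinates $(x,x_\nu)\in\RR^d\times\RR$, a cylinder $\cC=B\times(-2r_0,2r_0)$ over an open ball $B$, and a Lipschitz function $g:\RR^d\to(-r_0,r_0)$ such that $\Omega\cap\cC=\{x_\nu<g(x)\}\cap\cC$. We call $\Omega$ \emph{admissible} if there is $M\in\RR$ such that, in every chart,
\begin{equation}\label{eq-adm}
-\dv F(\nabla g)\le M\ \text{ as distributions in }B,\qquad F(p):=\frac{p}{\sqrt{1+|p|^2}}.
\end{equation}
The least such $M$ is denoted by $K_\mx\equiv(\nu-1)H_\mx$, and $R_j$ is again defined by \eqref{eq-R}. It suffices to check \eqref{eq-adm} in one atlas (Lemma~\ref{lem-mu}). A mollification shows that it holds if the Hessians of the functions $g$ are bounded below. Thus $C^{1,1}$ boundaries, re-entrant edges and arbitrary convex holes are allowed, while convex edges are not. By Lemma~\ref{lem-mu}, the functional
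\[
\vec\mu(\phi):=\int_S\big(K_\mx\,\phi\,n-\nabla_S\phi\big)\,\dd S
\]
is a vector measure on $S$. Let $\mu$ be its total variation. Where $S$ is $C^2$ one has $\dd\mu=(K_\mx-K)\,\dd S$. We put
\[
b_\alpha(f):=\int_S|\nabla_Sf|^2\dd S+\alpha\int_Sf^2\dd\mu,\quad f\in H^1(S),\qquad \lambda_j(\alpha):=E_j(b_\alpha).
\]

\begin{theorem}\label{thm1}
Let $\Omega$ be admissible, and let $S$ be covered by charts with Lipschitz constants at most $\theta>0$. There are $A=A(\nu,\theta)\ge1$, with $A\to1$ as $\theta\to0$, and $C>0$ such that
\[
A^{-1}\lambda_j(\alpha)-C\le R_j(\alpha)\le A\,\lambda_j(\alpha)+C
\]
for all $\alpha\ge C$ and all $j$ with $\lambda_j(\alpha)\le\alpha^2/C$. In particular, if $\Omega$ is $C^1$, $j$ is fixed and $\lambda_j(\alpha)\to+\infty$, then $R_j(\alpha)/\lambda_j(\alpha)\to1$.
\end{theorem}

For fixed $j$ one always has $\lambda_j=o(\alpha)$. If $\mu(B(s_0,\rho))=\cO(\rho^{d+m})$ at a single point $s_0\in S$, then $\lambda_j=\cO(\alpha^{2/(m+2)})$, see \eqref{eq-bump}. The values $m=1$ and $m=2$ give back the two estimates of \cite{PP15}. The last assertion of Theorem~\ref{thm1} fails for some Lipschitz domains in each dimension $\nu\ge3$, see Subsection~\ref{ssec-ex}.

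The case of a bounded remainder is governed by the space
\[
\cD_\infty:=\Big\{f\in H^1(S):\ \int_Sf^2\dd\mu=0\Big\}.
\]
We will see that $fn\in H^1(S,\RR^\nu)$ for $f\in\cD_\infty$. Hence the shape operator $L=\dd n$ exists, as an approximate differential, almost everywhere on $\{f\ne0\}$. We write $|L|^2$ for the sum of the squared principal curvatures.

\begin{theorem}\label{thm2}
Let $\Omega$ be admissible and $j\in\NN$. If $\cD_\infty=\{0\}$, then $R_j(\alpha)\to+\infty$. Otherwise the form
\[
b_\infty(f):=\int_S\Big(|\nabla_Sf|^2-\frac12|L|^2f^2\Big)\dd S,\qquad f\in\cD_\infty,
\]
is closed, lower semibounded and has discrete spectrum, and
\[
E_j(Q^\Omega_\alpha)=-\alpha^2-(\nu-1)H_\mx\,\alpha+E_j(b_\infty)+o(1)\ \text{ as }\alpha\to+\infty.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec2}. For example, a stadium with caps of radius one has the eigenvalues $-\alpha^2-\alpha+\lceil j/2\rceil^2-\frac12+o(1)$. For smooth planar domains the potential $-\frac12|L|^2$ is familiar, see e.g.\ \cite{HK2}, and Dirichlet conditions at re-entrant corners were found in \cite{P15}. For Schr\"odinger operators with continuous potentials, a boundedness criterion of the same kind is due to Bony and Popoff \cite{BP}.

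Our main result concerns \emph{subanalytic} domains. They include all bounded domains described locally by finitely many analytic inequalities. Let $V:=K_\mx-K$ at the points near which $S$ is $C^2$, let $V:=+\infty$ elsewhere, and set
\[
\omega(\rho):=\inf_{s\in S}\ \sup_{S\cap B(s,\rho)}V.
\]
Either $\omega(\rho)\sim c\rho^m$ as $\rho\to0$, with $c>0$ and a rational $m>0$, or $\omega$ vanishes near zero, in which case we put $m:=\infty$ (see Subsection~\ref{ssec-def}).

\begin{theorem}\label{thm3}
Let $\Omega\subset\RR^\nu$ be admissible and subanalytic, and let $r:=2/(m+2)$. For each $j\in\NN$ there is $c_j\in\RR$ such that
\[
E_j(Q^\Omega_\alpha)=-\alpha^2-(\nu-1)H_\mx\,\alpha+c_j\alpha^r+o(\alpha^r)\ \text{ as }\alpha\to+\infty.
\]
If $m<\infty$, then $c_j>0$. If $m=\infty$, then $r=0$ and $c_j=E_j(b_\infty)$.
\end{theorem}

The proof occupies Section~\ref{sec3}. Every rational $r\in[0,1)$ occurs, and subanalyticity cannot be replaced by $C^\infty$ smoothness, see Subsection~\ref{ssec-ex}.

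The coefficients can be described further if $S$ is real analytic. Assume that $V$ does not vanish identically on any component of $S$, as otherwise $m=\infty$. Then $m$ is the highest order of a zero of $V$. Near a point $s\in S$ we view $V$ as a function on $T_sS\simeq\RR^d$ by orthogonal projection. A \emph{limit polynomial} is a locally uniform limit of functions $x\mapsto\ell_k^{-m}V(x_k+\ell_kx)$, for some $s$ and some $x_k\to0$, $\ell_k\to0^+$. The leading Taylor form $P_s$ at a zero $s$ of order $m$ is an example. Call a polynomial \emph{cylindrical} if it is constant along some direction. Let $S_*$ be the set of the zeros $s$ of order $m$ for which $P_s$ is not cylindrical, and let $c_\infty$ be the infimum of $\inf\spec(-\Delta+P)$ over the cylindrical limit polynomials~$P$.

\begin{cor}\label{cor4}
In this situation $S_*$ is finite, and
\[
c_j=\min\Big\{c_\infty,\ E_j\Big(\bigoplus_{s\in S_*}(-\Delta+P_s)\Big)\Big\},
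\]
where an empty family contributes $+\infty$.
\end{cor}

Limit polynomials other than the Taylor forms do matter. If $V=(x_1^2-x_2^4)^2$ near $s$, then $P_s=x_1^4$, but the limit polynomial $(x_1^2-\eps)^2$ gives a lower energy for small $\eps>0$.

Theorem~\ref{thm3} provides no rate for its error term, and it leaves out the domains with $H_\mx=+\infty$.

\begin{oq}
Let $\Omega$ be a bounded subanalytic Lipschitz domain which is not admissible. Is $E_1(Q^\Omega_\alpha)+\alpha^2$ equivalent to a multiple of a power of $\alpha$?
\end{oq}

We close with the origin of the tools. Extending the normal of a graph by vertical translation, and estimating it by difference quotients, are classical in the theory of minimal surfaces \cite{Gi,GT}. The length $\alpha^{-1/(m+2)}$ is the one suggested by the Fefferman--Phong uncertainty principle \cite{Fe}. Families of limit polynomials go back to Helffer and Nourrigat and were used for magnetic wells in \cite{HM}; see also \cite{Sh}, where magnetic asymptotics are derived under conditions on the Taylor forms. In our argument such conditions are replaced by o-minimality, which turns an estimate along one sequence of parameters into an estimate for all large parameters.

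\section{Estimates of the remainder}\label{sec2}

Here we prove Theorems~\ref{thm1} and~\ref{thm2}. Tubular coordinates are not available. We use instead graph coordinates, in which the shifted quadratic form becomes a sum of three non-negative terms. The parameter $\alpha$ is always large. In this section the constants $C$ may depend on $\Omega$ and on the charts, but not on $\alpha$ or $j$. The constants $C_\theta$ depend only on $\nu$ and $\theta$ and stay bounded as $\theta\to0$.

\subsection{The curvature measure}
In a chart with Lipschitz constant at most $\theta$ we identify $S\cap\cC$ with $B$ and write
\[
F:=F(\nabla g),\quad w:=\sqrt{1+|\nabla g|^2}\le W:=\sqrt{1+\theta^2},\quad |\xi|_g^2:=|\xi|^2-(F\cdot\xi)^2.
\]
Then $n=(-F,1/w)$, $\dd S=w\,\dd x$ and $|\nabla_Sf|=|\nabla f|_g\ge|\nabla f|/w$. The vertical component of $\vec\mu$ is
\[
\mu_g(\phi):=\int\big(K_\mx\phi-F\cdot\nabla\phi\big)\dd x.
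\]
This is a positive measure by \eqref{eq-adm}. The formula makes sense for all $\phi\in W^{1,1}$ with compact support in $B$, and a mollification shows that $\mu_g(\phi)\ge0$ if $\phi\ge0$ a.e. For $f\in H^1$ with compact support in $B$ we have
\begin{equation}\label{eq-tr}
\mu_g(f^2)\le|K_\mx|\,\|f\|^2+2\|f\|\,\|\nabla f\|.
\end{equation}
In particular, small balls of radius $\rho$ have measure $\cO(\rho^{d-1})$.

Let $\phi$ be a Lipschitz function on $\overline\Omega$ supported in $\cC$, and let $\Phi(x,t):=\phi(x,g(x)-t)$ for $t>0$. For functions of $(x,t)$, the symbol $\nabla$ means the gradient in $x$. The chain rule and an integration in $t$ give
\begin{gather}
|\nabla\phi|^2=|\nabla\Phi|_g^2+(w\partial_t\Phi+F\cdot\nabla\Phi)^2,\label{eq-grad}\\
\iint(w\partial_t\Phi+F\cdot\nabla\Phi)\,\dd x\,\dd t=-\int_S\phi\,\dd S+\iint F\cdot\nabla\Phi\,\dd x\,\dd t.\label{eq-div}
\end{gather}

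\begin{lemma}\label{lem-mu}
If \eqref{eq-adm} holds in a family of charts covering $S$, then it holds in every chart. If $\Omega$ is admissible, then $\vec\mu$ is a measure, and $\mu_g\le\mu\le W\mu_g$ in each chart.
\end{lemma}

\begin{proof}
By \eqref{eq-adm}, \eqref{eq-grad} and \eqref{eq-div}, any $\phi\ge0$ supported in one of the given cylinders satisfies
\[
\int_S\phi\,\dd S\le\int_\Omega\big(|\nabla\phi|+M\phi\big)\dd x.
\]
In another chart take $\Phi=\min\{1,(\eps\psi(x)-t)_+/\eta\}$, where $\psi\ge0$ is smooth with small support and $\eps>0$ is small. Letting $\eta\to0$ we get
\[
0\le\int\Big(\sqrt{1+|\nabla(g-\eps\psi)|^2}-\sqrt{1+|\nabla g|^2}+M\eps\psi\Big)\dd x.
\]
We divide by $\eps$ and let $\eps\to0$. This gives \eqref{eq-adm} locally, hence in $B$.

Now let $e$ be a unit vector whose angle with the vertical direction of a chart is less than $\pi/2-\arctan\theta$. Near each point of $S\cap\cC$ there is a chart with vertical direction $e$, so $e\cdot\vec\mu\ge0$ on $S\cap\cC$. Hence $\vec\mu$ is a measure, and its direction makes an angle of at most $\arctan\theta$ with the vertical. This is the claimed inequality.
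\end{proof}

By \eqref{eq-tr}, the form $f\mapsto\int f^2\dd\mu$ extends to $H^1(S)$ and is continuous along weakly convergent sequences. In particular, $b_\alpha$ is closed.

\subsection{Change of variables}
Set
\[
a_\alpha(u):=q^\Omega_\alpha(u)+(\alpha^2+K_\mx\alpha)\|u\|^2,\qquad \tau u:=(2\alpha)^{-1/2}u|_S,
\]
so that $R_j(\alpha)=E_j(a_\alpha)$. We equip $\Pi:=\RR^d\times(0,\infty)$ with the measure $\dd\Pi:=2\,\dd x\,\dd t$. Then $\|fe^{-t/w}\|_{L^2(\Pi)}=\|f\|_{L^2(S)}$. For a Lipschitz function $g$, a number $\beta>0$ and a measure $\sigma\ge0$ on $\RR^d$ we put
\begin{multline}\label{eq-q}
\fq_{g,\beta,\sigma}(U):=\int_\Pi|\nabla U|_g^2\,\dd\Pi+\int_\Pi\big(\beta(w\partial_tU+U)+F\cdot\nabla U\big)^2\dd\Pi\\
+2\int_0^\infty\sigma\big(U(\cdot,t)^2\big)\,\dd t.
\end{multline}

\begin{lemma}\label{lem-id}
Let $u\in H^1(\Omega)$ be supported in the cylinder of a chart, and define $U$ by $u(x,g(x)-t/\alpha)=\sqrt{2\alpha}\,U(x,t)$. Then
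\[
\|u\|=\|U\|,\qquad\tau u=U(\cdot,0),\qquad a_\alpha(u)=\fq_{g,\alpha,\alpha\mu_g}(U).
\]
\end{lemma}

\begin{proof}
By density we may take $u$ Lipschitz. Let $\Phi(x,t):=u(x,g(x)-t)$ and $N:=w\partial_t+F\cdot\nabla$. By \eqref{eq-grad},
\[
|\nabla u|^2+\alpha^2u^2=|\nabla\Phi|_g^2+(N\Phi+\alpha\Phi)^2-\alpha N(\Phi^2).
\]
By \eqref{eq-div}, the integral of $N(\Phi^2)$ equals $-\int_Su^2\dd S+K_\mx\|u\|^2-\int\mu_g(\Phi^2)\,\dd t$. It remains to rescale $t$.
\end{proof}

We say that $U$ \emph{represents} $u$. The function $U-U(\cdot,0)e^{-t/w}$ is the convolution in $t$ of $w\partial_tU+U$ with the probability density $w^{-1}e^{-t/w}$. Therefore
\begin{equation}\label{eq-trans}
\big\|U-U(\cdot,0)e^{-t/w}\big\|\le\|w\partial_tU+U\|\le C_\theta\,\beta^{-1}\fq_{g,\beta,\sigma}(U)^{1/2}.
\end{equation}
We will also use the average
\[
\overline U:=2\int_0^\infty U(\cdot,t)e^{-t}\dd t.
\]
It satisfies $\overline U{}^2\le2\int_0^\infty U^2\dd t$, and the average of $fe^{-t/w}$ is $\frac{2w}{1+w}f$.

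\begin{lemma}\label{lem-comp}
Let $g_k$ be uniformly Lipschitz with $\nabla g_k\to\nabla g$ a.e., let $\beta_k\to\infty$ and $\sigma_k\ge0$. Let $U_k$ vanish for $x$ outside a fixed ball, and let $\fq_{g_k,\beta_k,\sigma_k}(U_k)+\|U_k\|^2$ be bounded. Then, along a subsequence, $U_k(\cdot,0)\to f$ in $L^2(\RR^d)$, $U_k\to U:=fe^{-t/w}$ in $L^2(\Pi)$, and $\nabla U_k\to\nabla U$ weakly in $L^2(\Pi)$.
\end{lemma}

\begin{proof}
The functions $\overline{U_k}$ are bounded in $H^1$, so a subsequence converges in $L^2$. By \eqref{eq-trans}, $\overline{U_k}-\frac{2w_k}{1+w_k}U_k(\cdot,0)\to0$ in $L^2$. Hence $U_k(\cdot,0)$ converges, and \eqref{eq-trans} gives the convergence of $U_k$. The gradients are bounded in $L^2$, so they converge weakly.
\end{proof}

Fix finitely many charts covering $S$, with Lipschitz constants at most $\theta$. Choose smooth functions $\chi_i$ with $\sum_{i\ge0}\chi_i^2=1$ on $\overline\Omega$, where $\chi_0$ is supported in $\Omega$ and $\chi_i$, $i\ge1$, in the $i$th cylinder. The IMS formula reads
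\begin{equation}\label{eq-ims}
\sum_ia_\alpha(\chi_iu)=a_\alpha(u)+\sum_i\|u\nabla\chi_i\|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq-dir}
a_\alpha(v)\ge\|\nabla v\|^2+\tfrac12\alpha^2\|v\|^2\quad\text{for }v\in H^1_0(\Omega).
\end{equation}
Hence, for a suitable constant $C_0$, the form $\widetilde a_\alpha:=a_\alpha+C_0\|\cdot\|^2$ satisfies $\widetilde a_\alpha(u)\ge\|u\|^2+\sum_ia_\alpha(\chi_iu)$, with all terms non-negative. Applying \eqref{eq-trans} or \eqref{eq-dir} to each $\chi_iu$ we obtain
\begin{equation}\label{eq-norm}
\Big|\,\|u\|_{L^2(\Omega)}-\|\tau u\|_{L^2(S)}\Big|\le C\alpha^{-1}\widetilde a_\alpha(u)^{1/2},\qquad u\in H^1(\Omega).
\end{equation}

\subsection{Lower bound}
Let $u\in H^1(\Omega)$, let $U_i$ represent $\chi_iu$, and set $f:=\sum_{i\ge1}\chi_i\overline{U_i}\in H^1(S)$. Lemmas~\ref{lem-mu} and~\ref{lem-id} give $b_\alpha(\overline{U_i})\le Wa_\alpha(\chi_iu)$. Since $\sum\chi_i^2=1$, the Cauchy--Schwarz inequality yields
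\[
b_\alpha(f)\le(1+\theta)W\,\widetilde a_\alpha(u)+C\|u\|^2.
\]
By \eqref{eq-trans}, $f$ differs from $\big(\sum_{i\ge1}\chi_i^2\frac{2w_i}{1+w_i}\big)\tau u$ by at most $C\alpha^{-1}\widetilde a_\alpha(u)^{1/2}$ in $L^2(S)$. The factor in brackets is at least one, so \eqref{eq-norm} gives
\[
\|f\|\ge\|u\|-C\alpha^{-1}\widetilde a_\alpha(u)^{1/2}.
\]
Assume that $\lambda_j\le\alpha^2/C_1$ with a large constant $C_1$. If $R_j+C_0\ge\lambda_j$, there is nothing to prove. Otherwise $\|f\|\ge(1+\theta)^{-1}\|u\|$ on the span of the first $j$ eigenfunctions of $Q^\Omega_\alpha$. As $u\mapsto f$ is linear, the min-max principle gives $\lambda_j\le(1+\theta)^3W(R_j+C_0)+C$. This is the lower bound of Theorem~\ref{thm1}.

\subsection{Estimates of the normal and upper bound}
The natural test function $fe^{-t/w}$ is in general not in $H^1$, and we have to regularize $w$. The next lemma shows that the cost of doing so is controlled by $b_\alpha(f)$. We write $\delta_h\phi:=\phi(\cdot+h)-\phi$.

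\begin{lemma}\label{lem-cacc}
Let $f\in H^1$ be supported in a fixed compact subset of $B$, and let $h\in\RR^d$ be small. Then
\begin{equation}\label{eq-cacc}
\int f^2|\delta_h\nabla g|^2\dd x\le C_\theta\Big(|h|^2\|\nabla f\|^2+|h|\,\mu_g(f^2)\Big).
\end{equation}
Moreover, if $\phi\in W^{1,1}$ and $|\phi|\le f^2$, then
\begin{equation}\label{eq-diff}
\Big|\int\delta_hF\cdot\nabla\phi\,\dd x\Big|\le3\mu_g(f^2)+2|K_\mx|\,|h|^2\|\nabla f\|^2+4|h|\,\|\nabla f\|\,\|\delta_h\nabla f\|.
\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{eq-diff} equals $\mu_g(\phi)-\mu_g(\phi(\cdot-h))$. Its modulus is at most
\[
\mu_g(f^2)+\mu_g\big(f(\cdot-h)^2\big)\le3\mu_g(f^2)+2\mu_g\big((\delta_{-h}f)^2\big).
\]
Now \eqref{eq-diff} follows from \eqref{eq-tr} and $\|\delta_{-h}f\|\le|h|\,\|\nabla f\|$.

Apply \eqref{eq-diff} to $\phi=f^2\delta_hg/(\theta|h|)$. We have $\delta_hF\cdot\delta_h\nabla g\ge W^{-3}|\delta_h\nabla g|^2$ and $|\delta_hF|\le|\delta_h\nabla g|$. For $|K_\mx|\,|h|\le1$ it follows that
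\[
W^{-3}\|f\delta_h\nabla g\|^2\le\theta|h|\Big(2\|f\delta_h\nabla g\|\,\|\nabla f\|+3\mu_g(f^2)+10|h|\,\|\nabla f\|^2\Big),
\]
which implies \eqref{eq-cacc}.
\end{proof}

Let $\widehat w$ be the mollification of $w$ at scale $1/\alpha$, and let $f$ be as in the lemma. The function $|\nabla\widehat w|^2+\alpha^2|w-\widehat w|^2$ is at most a dimensional constant times the mean of $\alpha^2|\delta_hw|^2$ over $|h|<1/\alpha$. Since $|\delta_hw|\le\theta|\delta_h\nabla g|$, we infer from \eqref{eq-cacc} that
\[
I:=\int f^2\big(|\nabla\widehat w|^2+\alpha^2|w-\widehat w|^2\big)\dd x\le C_\theta\theta^2b_\alpha(f).
\]
The function $U:=fe^{-t/\widehat w}$ satisfies
\begin{gather*}
\|\nabla U\|\le W\|\nabla_Sf\|_{L^2(S)}+C_\theta I^{1/2},\qquad\alpha\|w\partial_tU+U\|\le C_\theta I^{1/2},\\
\|F\cdot\nabla U\|\le\theta\|\nabla U\|,\qquad2\int_0^\infty\mu_g(U^2)\,\dd t\le W\mu_g(f^2).
\end{gather*}
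We cut $U$ off smoothly between $t=\alpha r_0/4$ and $t=\alpha r_0/2$, which produces exponentially small errors. The result represents a function $u$ with
\begin{equation}\label{eq-ext}
\tau u=f,\qquad\|u\|\le C\|f\|,\qquad a_\alpha(u)\le(1+C_\theta\theta)\,b_\alpha(f)+C\|f\|^2.
\end{equation}

Now let $f\in H^1(S)$ be arbitrary. For $i\ge1$ let $u_i$ be the function just constructed from $\chi_if$, let $u_0:=0$, and put $u:=\sum_i\chi_iu_i$. Then $\tau u=f$. The functions $v_i:=u_i-\chi_iu$ belong to $H^1_0(\Omega)$ and satisfy $\sum_i\chi_iv_i=0$. An integration by parts gives
\[
a_\alpha(\chi_iu,v_i)=a_\alpha(u,\chi_iv_i)+\int_\Omega u\,(2\nabla\chi_i\cdot\nabla v_i+v_i\Delta\chi_i)\,\dd x.
\]
The first terms on the right sum to zero. By \eqref{eq-ims} and \eqref{eq-dir},
\[
\sum_ia_\alpha(u_i)\ge\sum_i\Big(a_\alpha(\chi_iu)+\|v_i\|_{H^1}^2-C\|u\|\,\|v_i\|_{H^1}\Big)\ge a_\alpha(u)-C\|u\|^2.
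\]
As $\sum_ib_\alpha(\chi_if)\le b_\alpha(f)+C\|f\|^2$, we obtain \eqref{eq-ext} for all $f\in H^1(S)$, with $u$ depending linearly on $f$. If $\lambda_j\le\alpha^2/C_1$ with $C_1$ large, then \eqref{eq-norm} gives $\|u\|\ge(1+\theta)^{-1}\|f\|$ on the span of the first $j$ eigenfunctions of $b_\alpha$. Hence $R_j\le(1+\theta)^2(1+C_\theta\theta)\lambda_j+C$, and Theorem~\ref{thm1} follows.

Let us justify the remarks made after its statement. Testing $b_\alpha$ on $j$ bump functions with disjoint supports we get, for $s\in S$ and small $\rho$,
\begin{equation}\label{eq-bump}
\lambda_j(\alpha)\le C_j\Big(\rho^{-2}+\alpha\rho^{-d}\mu\big(B(s,\rho)\big)\Big).
\end{equation}
By the minimality of $K_\mx$, the density of the absolutely continuous part of $\mu$ has essential infimum zero. The Lebesgue differentiation theorem then shows that $\rho^{-d}\mu(B(s,\rho))$ takes arbitrarily small values, so $\lambda_j=o(\alpha)$. The other remark follows with $\rho=\alpha^{-1/(m+2)}$.

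\subsection{Proof of Theorem~\ref{thm2}}
The space $\cD_\infty$ is closed in $H^1(S)$ and stable under multiplication by Lipschitz functions. In particular, it is trivial or infinite-dimensional.

\begin{lemma}\label{lem-binf}
Let $f\in\cD_\infty$ be supported in a chart. Then $fn\in H^1$, $fe^{-t/w}\in H^1(\Pi)$, and
\begin{equation}\label{eq-binf}
\frac12\|\nabla_Sf\|^2\le b_\infty(f)=\int_\Pi\big|\nabla(fe^{-t/w})\big|_g^2\,\dd\Pi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-cacc} we have $\|\delta_h(f\nabla g)\|=\cO(|h|)$, so $f\nabla g\in H^1$. On $\{f\ne0\}$ the approximate Hessian of $g$ is given by $f\partial_k\partial_lg=\partial_k(f\partial_lg)-\partial_kf\,\partial_lg$. It is symmetric, because $\dd(f\,\dd g)=\dd f\wedge\dd g$ as distributions. For smooth $\psi$, the function $f\psi(\nabla g)$ is a Lipschitz function of $(f,f\nabla g)$. It therefore belongs to $H^1$. Its gradient is given by the usual rules on $\{f\ne0\}$ and vanishes a.e.\ elsewhere. This proves the first two claims, and an integration in $t$ gives
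\begin{equation}\label{eq-b1}
\int_\Pi\big|\nabla(fe^{-t/w})\big|_g^2\dd\Pi=\int\Big(w|\nabla f|_g^2+f\langle\nabla f,\nabla w\rangle_g+\frac{f^2|\nabla w|_g^2}{2w}\Big)\dd x.
\end{equation}
The integrand on the right is at least $\frac12w|\nabla f|_g^2$.

Now use \eqref{eq-diff} with $\phi=f^2\partial_kg/\theta$ and $h=\eps e_k$. Its right-hand side is $o(\eps)$. Moreover, $\nabla\phi$ is the product of $f$ and an $L^2$ field, and
\[
\eps^{-1}f\delta_hF=\eps^{-1}\delta_h(fF)-\eps^{-1}F(\cdot+h)\,\delta_hf\to f\partial_kF\quad\text{in }L^2.
\]
Hence $\int\partial_kF\cdot\nabla(f^2wF_k)\,\dd x=0$. We sum over $k$. The symmetry of the Hessian gives $\sum_{k,l}\partial_kF_l\,\partial_lF_k=|L|^2$ and $\sum_kF_k\,\partial_kF\cdot\xi=w^{-1}\langle\nabla w,\xi\rangle_g$, so
\[
\int\Big(wf^2|L|^2+2f\langle\nabla f,\nabla w\rangle_g+\frac{f^2|\nabla w|_g^2}{w}\Big)\dd x=0.
\]
Together with \eqref{eq-b1} this proves \eqref{eq-binf}.
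\end{proof}

By the IMS formula, $b_\infty+C\|\cdot\|^2$ is equivalent to $\|\cdot\|^2_{H^1}$ on $\cD_\infty$. So $b_\infty$ is closed and lower semibounded, and the associated operator in the $L^2$-closure of $\cD_\infty$ has compact resolvent.

We need one more observation. For any open set $D\subset\RR^d$,
\begin{equation}\label{eq-dense}
(w\partial_t+1)\,C_c^\infty\big(D\times(0,\infty)\big)\ \text{ is dense in }L^2\big(D\times(0,\infty)\big).
\end{equation}
Indeed, a function orthogonal to this space has the form $c(x)e^{t/w}$, and it is square integrable only if $c=0$.

Consider a sequence $\alpha\to+\infty$. We call $(u_\alpha)$ \emph{bounded} if $\widetilde a_\alpha(u_\alpha)$ is bounded.

\begin{lemma}\label{lem-conv}
\textup{(a)} If $(u_\alpha)$ is bounded, then a subsequence of $(\tau u_\alpha)$ converges in $L^2(S)$ to an element of $\cD_\infty$.

\textup{(b)} For each $\phi\in\cD_\infty$ there is a bounded $(v_\alpha)$ with $\tau v_\alpha=\phi$ such that $a_\alpha(u_\alpha,v_\alpha)\to b_\infty(f,\phi)$ whenever $(u_\alpha)$ is bounded and $\tau u_\alpha\to f$.
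\end{lemma}

\begin{proof}
(a) By localization we may assume that $u_\alpha$ is supported in one chart and represented by $U_\alpha$. Let $U=fe^{-t/w}$ be given by Lemma~\ref{lem-comp}. The functions
\[
f_1:=\overline U=\frac{2w}{1+w}f,\qquad f_2:=2\int_0^\infty Ue^{-2t}\dd t=\frac{2w}{1+2w}f
\]
are in $H^1$. The pair $(f_1,f_2)$ takes its values in the cone $1/2\le f_2/f_1\le2/3$, on which $f=f_1f_2/(2f_1-2f_2)$ is a Lipschitz function of it. So $f\in H^1$. Finally, $\mu_g(f^2)\le\mu_g(f_1^2)=\lim\mu_g(\overline{U_\alpha}{}^2)=0$, because $\alpha\mu_g(\overline{U_\alpha}{}^2)$ is bounded.

(b) By linearity we may assume that $\phi$ is supported in an open set $D\Subset B$. Let $\Psi:=\phi e^{-t/w}$. By \eqref{eq-dense} and a diagonal choice, there are $Y_\alpha\in C_c^\infty(D\times(0,\sqrt\alpha))$ with
\[
\|Y_\alpha\|_{H^1}\le\alpha^{1/4},\qquad(w\partial_t+1)Y_\alpha\to-F\cdot\nabla\Psi\ \text{ in }L^2(\Pi).
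\]
Let $v_\alpha$ be represented by $\Psi_\alpha:=\Psi+\alpha^{-1}Y_\alpha$, cut off as before. Then $\nabla\Psi_\alpha\to\nabla\Psi$ in $L^2$. The second term of $\fq_{g,\alpha,\alpha\mu_g}(\Psi_\alpha)$ tends to zero by the choice of $Y_\alpha$. The third one does so by $\mu_g(\phi^2)=0$ and \eqref{eq-tr}.

Let $\chi$ be a cut-off function in the cylinder which equals one near the supports of all $v_\alpha$. The sequence $(\chi u_\alpha)$ is bounded by the IMS formula. By L.emmas~\ref{lem-id} and~\ref{lem-comp} and the Cauchy--Schwarz inequality,
\[
a_\alpha(u_\alpha,v_\alpha)=a_\alpha(\chi u_\alpha,v_\alpha)\to\int_\Pi\big\langle\nabla(\chi fe^{-t/w}),\nabla\Psi\big\rangle_g\,\dd\Pi.
\]
By \eqref{eq-binf} the limit equals $b_\infty(\chi f,\phi)=b_\infty(f,\phi)$.
\end{proof}

By \eqref{eq-norm}, bounded sequences satisfy $\langle u_\alpha,v_\alpha\rangle-\langle\tau u_\alpha,\tau v_\alpha\rangle\to0$. If $\cD_\infty\ne\{0\}$, we apply (b) to the first $j$ eigenfunctions of $b_\infty$ and obtain $\limsup R_j\le E_j(b_\infty)$.

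Conversely, recall that $R_1\ge-C_0$, and assume that $R_j\to c<\infty$ along a sequence. We apply (a) and (b) to the first $j$ normalized eigenfunctions of $a_\alpha$. Along a subsequence their images under $\tau$ converge to $j$ orthonormal eigenfunctions of $b_\infty$ with eigenvalues at most $c$. Hence $\cD_\infty\ne\{0\}$ and $E_j(b_\infty)\le c$. Theorem~\ref{thm2} is proved.

\section{Asymptotics for subanalytic domains}\label{sec3}

\subsection{Rescaling and construction of quasi-modes}
In this subsection $\Omega$ is any admissible domain and $m\in(0,\infty)$ is arbitrary. Put
\[
\ell:=\alpha^{-1/(m+2)},\qquad\beta:=\alpha\ell.
\]
For an open set $O\subset\RR^\nu$, let $R_j(\alpha,O)\ge R_j(\alpha)$ be the $j$th min-max value of $a_\alpha$ on the Lipschitz functions supported in $O$. For a point $s=(x_s,g(x_s))$ of a chart we define
\[
g_{s,\alpha}(x):=\frac{g(x_s+\ell x)-g(x_s)}{\ell},\qquad\sigma_{s,\alpha}:=\beta\big(\ell K_\mx+\dv F(\nabla g_{s,\alpha})\big).
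\]
Where $g_{s,\alpha}$ is $C^2$, the positive measure $\sigma_{s,\alpha}$ has the density $V_{s,\alpha}:=\ell^{-m}V(x_s+\ell\,\cdot)$. The substitution $x\mapsto x_s+\ell x$ in Lemma~\ref{lem-id} gives
\[
\frac{\ell^2a_\alpha(u)}{\|u\|^2}=\frac{\fq_{g_{s,\alpha},\beta,\sigma_{s,\alpha}}(U)}{\|U\|^2}.
\]

Let $\alpha_k\to+\infty$, and let $s_k$ stay in a compact part of the chart. We abbreviate the corresponding objects to $\ell_k$, $\beta_k$, $g_k$, $w_k$, $F_k$, $\sigma_k$, $V_k$ and $\fq_k$. We say that $(s_k,\alpha_k)$ \emph{converges to $(g_\infty,\sigma)$ in} a bounded open set $D\subset\RR^d$ if
\[
\nabla g_k\to\nabla g_\infty\text{ in }L^\infty(D)\qquad\text{and}\qquad\sigma_k\to\sigma\text{ vaguely in }D.
\]
In this case $\dv F(\nabla g_\infty)=0$ in $D$. Lipschitz weak solutions of the minimal surface equation are smooth, see e.g.\ \cite{GT}, so $g_\infty\in C^\infty(D)$. Let $e_j(D)$ be the $j$th min-max value in $L^2(\Pi)$ of the form
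\[
\fq_\infty(U):=\int_\Pi|\nabla U|_{g_\infty}^2\dd\Pi+2\int_0^\infty\sigma\big(U(\cdot,t)^2\big)\,\dd t
\]
on the functions $U=\phi e^{-t/w_\infty}$ with $\phi\in C_c^\infty(D)$.

\begin{lemma}\label{lem-rec}
If $(s_k,\alpha_k)$ converges to $(g_\infty,\sigma)$ in $D$, then
\[
\limsup_{k\to\infty}\ \ell_k^2\,R_j\big(\alpha_k,B(s_k,\Lambda\ell_k)\big)\le e_j(D),
\]
where $\Lambda$ depends only on $D$ and $\theta$.
\end{lemma}

\begin{proof}
Let $\eta_k:=\|\nabla g_k-\nabla g_\infty\|_{L^\infty(D)}$, let $|h|\le1/\beta_k$, and put $v:=\delta_h(g_k-g_\infty)$. All estimates below are on compact subsets of $D$. We have $|v|\le\eta_k|h|$ and $|\delta_h\nabla g_\infty|\le C|h|$. Writing the increments as integrals along segments we get
\[
\delta_h(F_k-F_\infty)=M_k\nabla v+\cO(\eta_k|h|),\qquad|\delta_h(w_k-w_\infty)|\le|\nabla v|+C\eta_k|h|,
\]
where the matrices $M_k$ are uniformly bounded and uniformly positive. The divergence of the first expression is $\beta_k^{-1}\delta_h\sigma_k$. We test it with $\chi^2v$, where $\chi\in C_c^\infty(D)$. Since the measures $\sigma_k$ are locally bounded, this yields
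\[
\int\chi^2|\nabla v|^2\dd x\le C\big(\eta_k^2|h|^2+\eta_k|h|/\beta_k\big)=o(\beta_k^{-2}).
\]
Let $\widehat w_k$ be the sum of $w_\infty$ and the mollification of $w_k-w_\infty$ at scale $1/\beta_k$. It follows that $\beta_k(w_k-\widehat w_k)\to0$ in $L^2_{\mathrm{loc}}(D)$, and that $\widehat w_k\to w_\infty$ locally uniformly and in $H^1_{\mathrm{loc}}(D)$.

For $U=\phi e^{-t/w_\infty}$ and $Y\in C_c^\infty(D\times(0,\infty))$ take $U_k:=\phi e^{-t/\widehat w_k}+\beta_k^{-1}Y$, cut off between $t=\beta_k/2$ and $t=\beta_k$. It corresponds to a function supported in $B(s_k,\Lambda\ell_k)$. We have $U_k\to U$ in $L^2$ and
\[
\fq_k(U_k)\to\fq_\infty(U)+\big\|(w_\infty\partial_t+1)Y+F_\infty\cdot\nabla U\big\|^2.
\]
By \eqref{eq-dense} the last term can be made arbitrarily small. It remains to do this for a basis of a $j$-dimensional space of functions $\phi$ and to extend linearly.
\end{proof}

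\subsection{Definable families}\label{ssec-def}
From now on, and until the examples, $\Omega$ is subanalytic. \emph{Definable} means definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$, which contains the globally subanalytic sets. We use the standard properties of such structures (cell decomposition, generic smoothness, definable choice, dimension theory) and the Puiseux expansion of subanalytic functions of one variable, see \cite{DM}. We also need the following three facts.
\begin{itemize}
\item[(T1)] A definable subset of $\RR$ which is unbounded above contains a half-line $(\alpha_0,+\infty)$, see \cite{DM}.
\item[(T2)] If $\phi(p,x)\ge0$ is globally subanalytic, then $p\mapsto\int\phi(p,x)\,\dd x\in[0,\infty]$ is definable, see \cite{CLR}.
\item[(T3)] A Hausdorff limit of a sequence from a definable family of uniformly bounded compact sets of dimension at most $q$ is definable and has dimension at most $q$, see \cite{vdD,LS}.
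\end{itemize}
The next lemma is a routine consequence of (T3). Convergence in $[-\infty,\infty]$ is understood after composition with $\arctan$.

\begin{lemma}\label{lem-sel}
Let $Y\subset\RR^q$ be bounded, open and definable. Let the maps $\phi_k:Y\to[-\infty,\infty]^N$ and the sets $X_k\subset Y$, with $\dim X_k<q$, be taken from definable families. After passing to a subsequence, there is a closed definable set $Z$ with $\dim Z<q$ such that:
\begin{itemize}
\item each compact subset of $Y\setminus Z$ is disjoint from $X_k$ for large $k$;
\item $\phi_k$ converges locally uniformly on $Y\setminus Z$ to a continuous definable map, each coordinate of which is locally either finite or identically $\pm\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $N=1$ and that $X_k$ contains the discontinuities of $\phi_k$. Along a subsequence, the closures of $X_k$ and of the graphs of $\arctan\phi_k$ converge to compact sets $Z_0$ and $\Gamma_0$. By (T3) these are definable, with $\dim Z_0<q$ and $\dim\Gamma_0\le q$. Outside a closed definable $Z\supset Z_0$ of dimension less than $q$, the set $\Gamma_0$ is locally a finite union of disjoint continuous graphs. Over a small ball in $Y\setminus Z$ the graph of $\arctan\phi_k$ is connected for large $k$, so it is close to only one of them. Since each point of $\Gamma_0$ is approached along the whole subsequence, there is only one graph, and the convergence is uniform. Finally, we add to $Z$ the boundaries of the sets where the limit equals $\pm\infty$.
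\end{proof}

In a chart, the set $J:=\{V=\infty\}$ is closed and subanalytic, and $\dim J\le d-1$. Outside a subanalytic set of dimension at most $d-2$, it is a $C^1$ hypersurface to which the bounded subanalytic map $\nabla g$ extends continuously from each side. Sets of dimension at most $d-2$ are $\mu_g$-null, because balls have measure $\cO(\rho^{d-1})$. Hence
\begin{equation}\label{eq-struct}
\dd\mu_g=V\,\dd x+\kappa\,\dd S_J,
\end{equation}
where $\dd S_J$ is the $(d-1)$-dimensional measure on $J$, and the subanalytic function $\kappa\ge0$ is the jump of the normal component of $F$. The rescaled copies of $J$ are denoted by $J_{s,\alpha}$ or $J_k$.

By \eqref{eq-struct} and the minimality of $K_\mx$ we have $\inf V=0$. So the subanalytic function $\omega$ tends to zero as $\rho\to0$, and its Puiseux expansion defines $m$. If $m=\infty$, then by compactness $V$ vanishes on an open subset of $S$, and Theorem~\ref{thm3} follows from Theorem~\ref{thm2}. We assume from now on that $m<\infty$.

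\begin{lemma}\label{lem-order}
One has $0<\liminf\ell^2R_j(\alpha)\le\limsup\ell^2R_j(\alpha)<\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm1} it suffices to consider $\lambda_j$. The upper bound follows from \eqref{eq-bump} with $\rho=\ell$. Suppose that $\ell_k^2\lambda_1(\alpha_k)\to0$. Cover $S$, with bounded multiplicity, by graphs over cubes of side $\ell_k$. On one of them the Rayleigh quotient of the ground state of $b_{\alpha_k}$ is $o(\ell_k^{-2})$. After rescaling we get normalized functions $f_k$ on the unit cube with $\int(|\nabla f_k|^2+V_kf_k^2)\,\dd x\to0$. Then $|f_k|\to1$ and $V_k\to0$ in measure. By Lemma~\ref{lem-sel}, a subsequence of $V_k$ tends to zero uniformly on a ball of some radius $\eta>0$. This means that $\omega(\eta\ell_k)=o(\ell_k^m)$, which contradicts the definition of $m$.
\end{proof}

\subsection{Limits of the rescaled problems}
For general measures, vague convergence does not imply convergence of the associated Schr\"odinger forms, because of homogenization effects \cite{CM}. We show that such effects do not occur here.

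Consider a sequence $(s_k,\alpha_k)$ as above and a fixed open ball $B_0\subset\RR^d$. Passing to a subsequence we may assume that $g_k\to g_\infty$ uniformly on $B_0$, and $g_\infty$ is definable by (T3). We apply Lemma~\ref{lem-sel} to $(\nabla g_k,V_k)$, with $X_k=J_k$ and with $\nabla g_k:=0$ on $J_k$. This gives a closed definable set $\Gamma$ with $\dim\Gamma\le d-1$ such that
\begin{equation}\label{eq-off}
\nabla g_k\to\nabla g_\infty,\quad V_k\to V_\infty\quad\text{locally uniformly on }B_0\setminus\Gamma.
\end{equation}
Call a point of $B_0$ \emph{regular} if it has a neighborhood $O$ such that
\begin{itemize}
\item[(R1)] $\sigma_k(\phi)\le C\|\phi\|_{W^{1,1}}$ for all large $k$ and all Lipschitz $\phi\ge0$ supported in $O$,
\item[(R2)] $\nabla g_k\to\nabla g_\infty$ in $L^\infty(O)$.
\end{itemize}

\begin{lemma}\label{lem-reg}
There is a subsequence whose open set $G$ of regular points has the following property. If $f_k$ are Lipschitz functions supported in a fixed compact subset of $B_0$, $f_k\to f$ weakly in $H^1$, and $\sigma_k(f_k^2)$ is bounded, then $f\in H^1_0(G)$.
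\end{lemma}

\begin{proof}
A function in $H^1(\RR^d)$ belongs to $H^1_0(G)$ if its quasi-continuous representative vanishes on $\RR^d\setminus G$ outside a set of zero capacity \cite[Theorem~9.1.3]{AH}. Definable sets of dimension at most $d-2$ have zero capacity. (They are empty if $d=1$; the set $Y$ below is then a point.)

A point of $B_0\setminus\Gamma$ is regular if $V_\infty$ is finite there. Otherwise $V_k\to\infty$ uniformly near it, and $f$ vanishes near it. It remains to consider $\Gamma$. Apart from a set of dimension at most $d-2$, it is covered by countably many open boxes $Y\times I\Subset B_0$, in suitably permuted coordinates $x=(y,z)\in\RR^{d-1}\times\RR$, such that $\Gamma\cap(\overline Y\times\overline I)$ is the graph of a $C^1$ function $\gamma:\overline Y\to I$. By a diagonal argument it suffices to treat one box. We show that, for $y_0$ outside a set of dimension at most $d-2$, either $(y_0,\gamma(y_0))$ is regular or the trace of $f$ on $\Gamma$ vanishes near this point. The second alternative holds if $V_\infty=\infty$ on one side of the graph, so let $V_\infty$ be finite on both sides.

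Let $X_k\subset Y$ be the projection of the set where $J_k$ is not a $C^1$ hypersurface transversal to the $z$-direction. By Sard's theorem, $\dim X_k\le d-2$. By \eqref{eq-struct}, over $Y\setminus X_k$ we have $\sigma_k=\int\sigma_{k,y}\,\dd y$, where $\sigma_{k,y}$ is the sum of $V_k(y,z)\,\dd z$ and of a bounded number of subanalytic point masses on $J_k$. Put
\begin{align*}
\Theta_k(y)&:=\sigma_{k,y}(I),\\
\eta_k(y)&:=\sup\big\{|\nabla g_k-\nabla g_\infty|(y,z):\ z\in I,\ (y,z)\notin J_k\cup\Gamma\big\},
\end{align*}
and let both be zero on $X_k$. By (T2) these functions belong to definable families. By Lemma~\ref{lem-sel} they converge, along a subsequence and outside a closed set $Z$ of dimension at most $d-2$, to continuous functions $\Theta$ and $\eta$. Let $Y'\Subset Y\setminus Z$ be a small ball around $y_0\notin Z$.

\emph{Case 1: $\Theta=\infty$ on $Y'$.} Fix $\delta>0$. By \eqref{eq-off}, the $\sigma_{k,y}$-measure of $\{|z-\gamma(y)|\ge\delta\}$ is bounded. So the measure of the complementary interval tends to infinity, uniformly on $Y'$, and
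\[
\int_{Y'}\ \min_{|z-\gamma(y)|\le\delta}f_k(y,z)^2\,\dd y\to0.
\]
Hence $\int_{Y'}f_k(y,\gamma(y))^2\dd y\le o(1)+2\delta\|\nabla f_k\|^2$. As $\delta$ is arbitrary, the trace of $f$ vanishes over $Y'$.

\emph{Case 2: $\Theta$ is bounded on $Y'$.} For $\phi\ge0$ supported in $Y'\times I$ we have
\[
\sigma_k(\phi)\le C\int\max_z\phi\,\dd y\le C\|\partial_z\phi\|_{L^1},
\]
which is (R1). In particular, $\dv F_k=\beta_k^{-1}\sigma_k-\ell_kK_\mx$ tends to zero in total variation on $Y'\times I$. So $g_\infty$ solves the minimal surface equation there and is smooth. To get (R2) it suffices to show that $\eta=0$ on $Y'$.

Suppose that $\eta>2\eta_0>0$ on a smaller ball. By definable choice there are functions $\gamma_k$ on this ball, from a definable family, such that $(y,\gamma_k(y))\notin J_k$ and $p_k(y):=\nabla g_k(y,\gamma_k(y))$ satisfies
\[
\big|p_k(y)-\nabla g_\infty(y,\gamma_k(y))\big|>\eta_0.
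\]
By \eqref{eq-off}, $\gamma_k\to\gamma$ uniformly. We apply Lemma~\ref{lem-sel} to $(\nabla\gamma_k,p_k)$ and to the sets where $\gamma_k$ is not $C^1$. No component of $\nabla\gamma_k$ can tend to infinity uniformly on a ball, as the $\gamma_k$ are bounded. So, along a subsequence and on a still smaller ball $Y''$, we have $\gamma_k\to\gamma$ in $C^1$ and $p_k\to p$ uniformly.

Put $p_\infty(y):=\nabla g_\infty(y,\gamma(y))$, $N:=(-\nabla\gamma,1)$ and $N_k:=(-\nabla\gamma_k,1)$. The functions $g_k(y,\gamma_k(y))$ converge to $g_\infty(y,\gamma(y))$, and their gradients converge uniformly. Comparing the gradients we see that the non-zero vector $p-p_\infty$ is parallel to $N$. Since $F$ is strictly monotone,
\begin{equation}\label{eq-flux}
\big(F(p)-F(p_\infty)\big)\cdot N\ne0\quad\text{on }Y''.
\end{equation}
On the other hand, $F_k$ is $C^1$ near the graph of $\gamma_k$. For $\phi\in C_c^\infty(Y''\times I)$ the divergence theorem gives
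\begin{align*}
\int\phi(y,\gamma_k)\,F(p_k)\cdot N_k\,\dd y&=\int_{z<\gamma_k}F_k\cdot\nabla\phi\,\dd x+o(1)\\
&\to\int_{z<\gamma}F_\infty\cdot\nabla\phi\,\dd x=\int\phi(y,\gamma)\,F(p_\infty)\cdot N\,\dd y.
\end{align*}
This contradicts \eqref{eq-flux}.
\end{proof}

\begin{prop}\label{prop-low}
Assume that $\ell_k^2R_j\big(\alpha_k,B(s_k,\Lambda\ell_k)\big)<c$ for some $\Lambda$ and all $k$, and let $c'>c$. Then there is a finite union $D$ of open cubes in which a subsequence of $(s_k,\alpha_k)$ converges to a pair $(g_\infty,\sigma)$, with $g_\infty$ definable and $e_j(D)<c'$.
\end{prop}

\begin{proof}
Take $B_0:=B(0,\Lambda+1)$, and choose orthonormal Lipschitz functions $U_k^1,\dots,U_k^j$, supported in $\{|x|\le\Lambda\}$, on whose span $\fq_k\le c\|\cdot\|^2$. By \eqref{eq-off} and Lemma~\ref{lem-comp} we may assume that they converge to orthonormal functions $U^1,\dots,U^j$. We then pass to the subsequence of Lemma~\ref{lem-reg} and fix the set $G$. By (R1) we may also assume that $\sigma_k\to\sigma$ vaguely in $G$. The measure $\sigma$ satisfies (R1) as well, and $w_\infty$ is smooth in $G$.

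Let $U_k\to U$ be a fixed linear combination of these sequences. For $\chi\in C_c^\infty(G)$, property (R1) gives
\[
\int_0^\infty\sigma_k(\chi^2\Phi^2)\,\dd t\le C\|\Phi\|\big(\|\Phi\|+\|\nabla\Phi\|\big),
\]
and the same holds for $\sigma$. Applying this to the differences of $U_k$ and of $U$ with a smooth approximation of $U$, we obtain $\int\sigma_k(\chi^2U_k^2)\,\dd t\to\int\sigma(\chi^2U^2)\,\dd t$. The first term of $\fq_k$ is lower semicontinuous, since its coefficients are bounded and converge a.e. Therefore $\fq_\infty(U)\le c\|U\|^2$, where $\sigma$ is regarded as a measure on $G$.

By Lemma~\ref{lem-reg}, applied to $\overline{U_k}$, the function $f:=\overline U$ lies in $H^1_0(G)$. We have $U=f\Psi$ with $\Psi:=\frac{1+w_\infty}{2w_\infty}e^{-t/w_\infty}$, and $f\nabla\Psi=\nabla U-\Psi\nabla f$ is square integrable over $G\times(0,\infty)$. Let $\phi_l\in C_c^\infty(G)$ converge to $f$ in $H^1$. The functions
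\[
f_l:=\max\big\{-|f|,\min\{\phi_l,|f|\}\big\}
\]
have compact support in $G$, converge to $f$ in $H^1$, and satisfy $|f_l|\le|f|$. By dominated convergence, $f_l\Psi\to U$ in the norm $(\fq_\infty+\|\cdot\|^2)^{1/2}$. After mollifying $f_l$ we see that $U^1,\dots,U^j$ are limits, in this norm, of functions $\phi e^{-t/w_\infty}$ with $\phi\in C_c^\infty(G)$. We choose sufficiently close approximations, and take for $D\Subset G$ a finite union of cubes containing their supports.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}\label{ssec-main}
Let $c_j:=\liminf\ell^2R_j(\alpha)$, which is positive and finite by Lemma~\ref{lem-order}. Fix a sequence $\alpha_k$ realizing this lower limit, and fix $\eps>0$. Since $\ell^{-2}=\alpha^r$, it suffices to prove that $\limsup\ell^2R_j(\alpha)\le c_j+4\eps$.

\emph{Step 1: localization.} Choose a partition of unity $\sum\zeta_i^2=1$ on $\RR^\nu$ with $\sum|\nabla\zeta_i|^2\le\eps\ell^{-2}$. We can take $\zeta_i$ supported in a ball $B_i$ of radius $C_\eps\ell$, in such a way that each ball meets at most $N_0=N_0(\nu)$ of the balls. Call $B_i$ \emph{low} if $R_1(\alpha,B_i)\le R_j(\alpha)+2\eps\ell^{-2}$. By \eqref{eq-dir}, low balls meet $S$ when $\alpha$ is large. We claim that there is a union $O$ of at most $N_0j$ low balls with
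\begin{equation}\label{eq-loc}
R_j(\alpha,O)\le R_j(\alpha)+2\eps\ell^{-2}.
\end{equation}
If there are $j$ disjoint low balls, we take their union. Otherwise there are at most $N_0j$ low balls, and we take the union of all of them. We replace the corresponding $\zeta_i$ by the square root of the sum of their squares, which does not increase $\sum|\nabla\zeta_i|^2$. The IMS formula then gives
\[
R_j(\alpha)+\eps\ell^{-2}\ge\min\Big\{R_j(\alpha,O),\ \min_{B_i\text{ not low}}R_1(\alpha,B_i)\Big\},
\]
and \eqref{eq-loc} follows.

We pass to a subsequence of $\alpha_k$ and group together the balls whose distances remain $\cO(\ell_k)$. This gives $\Lambda>0$, positive integers $j_1,\dots,j_q$ with sum $j$, and convergent sequences $s^1_k,\dots,s^q_k$ in $S$ such that
\begin{equation}\label{eq-clu}
\ell_k^2R_{j_p}\big(\alpha_k,B(s^p_k,\Lambda\ell_k)\big)<c_j+3\eps,\qquad\frac{|s_k^p-s_k^{p'}|}{\ell_k}\to\infty\ \text{ for }p\ne p'.
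\end{equation}

\emph{Step 2: definable conditions.} Fix $p$ and a chart around $\lim_ks_k^p$. By Proposition~\ref{prop-low}, after a further extraction, $(s_k^p,\alpha_k)$ converges in a finite union of cubes $D$ to some $(g_\infty,\sigma)$ with $e_{j_p}(D)<c_j+4\eps$. Let $\Lambda_p$ be given by Lemma~\ref{lem-rec}. Enumerate as $\psi_1,\psi_2,\dots$ the continuous piecewise affine functions with rational data and compact support in $D$. For $N\in\NN$ let $\cZ^p_N$ be the set of the pairs $(s,\alpha)$, with $s$ in a fixed small ball around $\lim_ks_k^p$ and $\alpha\ge N$, such that
\[
|\nabla g_{s,\alpha}-\nabla g_\infty|\le\frac1N\text{ on }D\setminus J_{s,\alpha},\qquad|\sigma_{s,\alpha}(\psi_l)-\sigma(\psi_l)|\le\frac1N\text{ for }l\le N.
\]
Since $\sigma_{s,\alpha}(\psi)=\beta\int\big(\ell K_\mx\psi-F(\nabla g_{s,\alpha})\cdot\nabla\psi\big)\dd x$, this set is definable by (T2). It contains $(s_k^p,\alpha_k)$ for all large $k$.

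Any sequence whose $N$th term belongs to $\cZ^p_N$ converges to $(g_\infty,\sigma)$ in $D$. So Lemma~\ref{lem-rec} shows, by contradiction, that for $N$ large enough
\begin{equation}\label{eq-Z}
\ell^2R_{j_p}\big(\alpha,B(s,\Lambda_p\ell)\big)<c_j+4\eps\quad\text{for all }(s,\alpha)\in\cZ^p_N.
\end{equation}
We do this successively for $p=1,\dots,q$ and fix a common $N$.

\emph{Step 3: conclusion.} Consider the set of those $\alpha$ for which there are $s^1,\dots,s^q$ such that $(s^p,\alpha)\in\cZ^p_N$ for all $p$ and the balls $B(s^p,\Lambda_p\ell)$ are disjoint. This set is definable, and by \eqref{eq-clu} it contains $\alpha_k$ for large $k$. By (T1) it contains all large $\alpha$. For these $\alpha$, the estimate \eqref{eq-Z} and the min-max principle give $\ell^2R_j(\alpha)<c_j+4\eps$. Theorem~\ref{thm3} is proved.

\subsection{Proof of Corollary~\ref{cor4}}
Taylor's formula shows that $m$ is indeed the highest order of a zero of $V$. We use charts over tangent planes. Then $\ell^{-m}V(x_0+\ell\,\cdot)$ differs from its Taylor polynomial of degree $m$ by $\cO(\ell)$ on bounded sets. So a limit polynomial $P$ at $s$ has degree at most $m$, the point $s$ is a zero of order $m$, and $\nabla^{m-1}V(x_k)=\cO(\ell_k)$ along any sequence defining $P$.

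If $s\in S_*$, then the linear map $x\mapsto\nabla^{m-1}P_s(x)$ is injective, so
\begin{equation}\label{eq-iso}
|\nabla^{m-1}V(x)|\ge c|x|\quad\text{near }x=0.
\end{equation}
Hence $S_*$ consists of isolated points of the compact analytic set of the zeros of order $m$, and it is finite.

We claim that a limit polynomial $P$ at $s$ is a translate of $P_s$ or cylindrical. By the curve selection lemma, applied to the Taylor coefficients, there is a Puiseux curve $x(\ell)\to0$ with $\ell^{-m}V(x(\ell)+\ell\,\cdot)\to P$. If $x(\ell)=\cO(\ell)$, then $P$ is a translate of $P_s$. Otherwise $x(\ell)=\ell^\varrho v+o(\ell^\varrho)$ with $0<\varrho<1$ and $v\ne0$. For $t\in\RR$ put $\ell':=\ell+t\ell^{2-\varrho}/\varrho$. Then $\ell'/\ell\to1$ and $x(\ell')=x(\ell)+t\ell v+o(\ell)$. This gives $P(\cdot+tv)=P$ and proves the claim.

For a cylindrical $P$, all min-max values of $-\Delta+P$ coincide. Lemma~\ref{lem-rec}, with $g_\infty=0$ and $\dd\sigma=P\,\dd x$, therefore gives $c_j\le c_\infty$. Used at the points of $S_*$, it also gives $c_j\le E_j\big(\bigoplus_{s\in S_*}(-\Delta+P_s)\big)$.

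For the converse, consider the sequences $s_k^p$ of Subsection~\ref{ssec-main}. The corresponding $V_k$ are bounded in $L^1$ on a ball, hence so are their Taylor polynomials. Thus $\dd\sigma=P^p\,\dd x$ for a limit polynomial $P^p$, and $E_{j_p}(-\Delta+P^p)<c_j+4\eps$. If some $P^p$ is cylindrical, then $c_\infty<c_j+4\eps$. Otherwise each $P^p$ is a translate of $P_{s^p}$, where $s^p:=\lim_ks^p_k\in S_*$. By \eqref{eq-iso} we have $|s_k^p-s^p|=\cO(\ell_k)$, so the points $s^p$ are distinct by \eqref{eq-clu}. Hence $E_j\big(\bigoplus_{s\in S_*}(-\Delta+P_s)\big)<c_j+4\eps$. As $\eps$ is arbitrary, the corollary follows.

\subsection{Examples}\label{ssec-ex}
We first discuss the scope of Theorem~\ref{thm3}. Let $v\ge0$ be continuous and $\pi$-periodic, with $\min v=0$. There is a strictly convex planar domain whose radius of curvature, as a function of the normal angle $\varphi$, is $1+v(\varphi)$. For this domain $V=v/(1+v)$.

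For $v=|\sin\varphi|^m$ with rational $m>0$ the domain is subanalytic and has the exponent $m$. Together with the disc, this shows that every rational $r\in[0,1)$ occurs. For $v=\exp(-1/\sin^2\varphi)$ the domain is $C^\infty$. Here $R_j\to+\infty$ by Theorem~\ref{thm2}, while $R_j=\cO(\alpha^\eps)$ for all $\eps>0$ by Theorem~\ref{thm1} and \eqref{eq-bump}. So there is no third term of power type; see \cite{BP} for a finer study of such flat wells.

Finally, we show that the $C^1$ assumption in Theorem~\ref{thm1} cannot be dropped.

\begin{prop}
For each $\nu\ge3$ there is an admissible domain and a sequence $\alpha_k\to+\infty$ such that $\lambda_1(\alpha_k)\to+\infty$ and $\limsup R_1(\alpha_k)/\lambda_1(\alpha_k)<1$.
\end{prop}

\begin{proof}
Write $\rho:=|x|$, and let $[\rho]$ be the largest integer power of $2$ not exceeding $\rho$. In the unit ball, replace the upper cap over $\{\rho<1/4\}$ by the radial Lipschitz graph with the same boundary and
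\[
F(\nabla g)=\Big(\rho^2-2\rho+\frac18\Big(\frac{[\rho]}{\rho}\Big)^{d-1}\Big)\frac x\rho.
\]
For $\rho<1/4$, the distribution $2d+\dv F$ is the sum of $(d+1)\rho\,\dd x$ and of the surface measures of the spheres $\rho=2^{-i}$, taken with the weight $\frac18(1-2^{1-d})>0$. The jump at $\rho=1/4$ is positive as well, and $K=d$ on the rest of $S$. So the domain is admissible, with $K_\mx=2d$.

Take $m=1$, $\ell_k=2^{-k}$, $\alpha_k=\ell_k^{-3}$, and let $s_k$ be the point of the cap over $x=0$. Then $\nabla g_k\to\nabla g_\infty$ uniformly on bounded sets, where $F(\nabla g_\infty)=\frac18([\rho]/\rho)^{d-1}x/\rho$. Over each annulus $D_i:=\{2^i<\rho<2^{i+1}\}$ the graph $S_\infty$ of $g_\infty$ is a piece of a catenoid, on which $|L|$ is bounded away from zero. Moreover, $\dd\sigma_k=(d+1)\rho\,\dd x$ in $D_i$ for large $k$.

By \eqref{eq-bump} we may assume that $\ell_k^2\lambda_1(\alpha_k)\to c<\infty$. Since $V\ge c_0|s-s_k|$ on $S$ with some $c_0>0$, no mass of the rescaled ground states of $b_{\alpha_k}$ escapes to infinity. A subsequence of them converges, in $L^2$ and weakly in $H^1_{\mathrm{loc}}$, to a normalized function $f$ on $S_\infty$ with
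\[
\int_{S_\infty}\big(|\nabla_{S_\infty}f|^2+(d+1)\rho f^2\big)\dd S\le c.
\]
In particular, $c>0$. The weights of the spheres $\rho=2^i$ in $\sigma_k$ tend to infinity, so $f$ vanishes on these spheres. Hence the restriction of $f$ to some $D_i$ is a non-zero element of $H^1_0(D_i)$ with Rayleigh quotient at most $c$. The computation leading to \eqref{eq-binf} applies to the smooth minimal graph over $D_i$, and it gives
\[
e_1(D_i)\le c-\frac12\inf_{D_i}|L|^2<c.
\]
By Lemma~\ref{lem-rec}, $\limsup\ell_k^2R_1(\alpha_k)<c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R.~Adams, L.~I.~Hedberg: \emph{Function spaces and potential theory.} Springer, 1996.

\bibitem{BP} J.-F.~Bony, N.~Popoff: \emph{Low-lying eigenvalues of semiclassical Schr\"odinger operator with degenerate wells.} arXiv:1802.02882.

\bibitem{CM} D.~Cioranescu, F.~Murat: \emph{Un terme \'etrange venu d'ailleurs.} In: Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar, Vol.~II, Pitman, 1982.

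\bibitem{CLR} G.~Comte, J.-M.~Lion, J.-P.~Rolin: \emph{Nature log-analytique du volume des sous-analytiques.} Illinois J. Math. {\bf 44} (2000) 884--888.

\bibitem{DK} D.~Daners, J.~B.~Kennedy: \emph{On the asymptotic behaviour of the eigenvalues of a Robin problem.} Differential Integral Equations {\bf 23} (2010) 659--669.

\bibitem{DP} C.~Dietze, K.~Pankrashkin: \emph{Peculiar behavior of the principal Laplacian eigenvalue for large negative Robin parameters.} arXiv:2412.04061.

\bibitem{vdD} L.~van den Dries: \emph{Limit sets in o-minimal structures.} In: O-minimal structures, Proceedings of the RAAG Summer School Lisbon 2003, Cuvillier, 2005.

\bibitem{DM} L.~van den Dries, C.~Miller: \emph{Geometric categories and o-minimal structures.} Duke Math. J. {\bf 84} (1996) 497--540.

\bibitem{EMP} P.~Exner, A.~Minakov, L.~Parnovski: \emph{Asymptotic eigenvalue estimates for a Robin problem with a large parameter.} Portugal. Math. {\bf 71} (2014) 141--156.

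\bibitem{Fe} C.~Fefferman: \emph{The uncertainty principle.} Bull. Amer. Math. Soc. {\bf 9} (1983) 129--206.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger: \emph{Elliptic partial differential equations of second order.} Second edition, Springer, 1983.

\bibitem{Gi} E.~Giusti: \emph{Minimal surfaces and functions of bounded variation.} Birkh\"auser, 1984.

\bibitem{HK} B.~Helffer, A.~Kachmar: \emph{Eigenvalues for the Robin Laplacian in domains with variable curvature.} Trans. Amer. Math. Soc. {\bf 369} (2017) 3253--3287.

\bibitem{HK2} B.~Helffer, A.~Kachmar: \emph{Semi-classical edge states for the Robin Laplacian.} arXiv:2102.07187.

\bibitem{HM} B.~Helffer, A.~Mohamed: \emph{Semiclassical analysis for the ground state energy of a Schr\"odinger operator with magnetic wells.} J. Funct. Anal. {\bf 138} (1996) 40--81.

\bibitem{KOP} M.~Khalile, T.~Ourmi\`eres-Bonafos, K.~Pankrashkin: \emph{Effective operators for Robin eigenvalues in domains with corners.} Ann. Inst. Fourier {\bf 70} (2020) 2215--2301.

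\bibitem{KP} H.~Kova\v r\'\i k, K.~Pankrashkin: \emph{On the $p$-Laplacian with Robin boundary conditions and boundary trace theorems.} Calc. Var. Partial Differential Equations {\bf 56} (2017) 49.

\bibitem{LP} M.~Levitin, L.~Parnovski: \emph{On the principal eigenvalue of a Robin problem with a large parameter.} Math. Nachr. {\bf 281} (2008) 272--281.

\bibitem{LS} J.-M.~Lion, P.~Speissegger: \emph{A geometric proof of the definability of Hausdorff limits.} Selecta Math. {\bf 10} (2004) 377--390.

\bibitem{LZ} Y.~Lou, M.~Zhu: \emph{A singularly perturbed linear eigenvalue problem in $C^1$ domains.} Pacific J. Math. {\bf 214} (2004) 323--334.

\bibitem{P13} K.~Pankrashkin: \emph{On the asymptotics of the principal eigenvalue for a Robin problem with a large parameter in planar domains.} Nanosystems: Phys. Chem. Math. {\bf 4} (2013) 474--483.

\bibitem{P15} K.~Pankrashkin: \emph{On the Robin eigenvalues of the Laplacian in the exterior of a convex polygon.} arXiv:1411.1956.

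\bibitem{PP15} K.~Pankrashkin, N.~Popoff: \emph{Mean curvature bounds and eigenvalues of Robin Laplacians.} Calc. Var. Partial Differential Equations {\bf 54} (2015) 1947--1961, arXiv:1407.3087.

\bibitem{PP16} K.~Pankrashkin, N.~Popoff: \emph{An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter.} J. Math. Pures Appl. {\bf 106} (2016) 615--650, arXiv:1502.00877.

\bibitem{Sh} Z.~Shen: \emph{The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain.} arXiv:2505.03690.

\end{thebibliography}

\end{document}
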